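\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\Att}{A_2^{(2)}}
\newcommand{\dtl}{\mathsf{dTL}}
\newcommand{\eE}{\mathsf{e}}
\newcommand{\iI}{\mathrm{i}}
\newcommand{\wb}{\bar w}
\newcommand{\Ab}{\boldsymbol{A}}
\newcommand{\Bb}{\boldsymbol{B}}
\newcommand{\Db}{\boldsymbol{D}}
\newcommand{\Dt}{\tilde{\boldsymbol{D}}}
\newcommand{\Dh}{\widehat{\boldsymbol{D}}}
\newcommand{\Eb}{\boldsymbol{E}}
\newcommand{\Ib}{\boldsymbol{I}}
\newcommand{\Pb}{\boldsymbol{P}}
\newcommand{\Zb}{\boldsymbol{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{\bfseries A short proof of the closure relation\\ for the dilute $\Att$ loop models on a strip}
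\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boileau, Morin-Duchesne and Saint-Aubin proved that the fusion hierarchy of the dilute $\Att$ loop models on a strip closes at roots of unity. We give a short proof of their theorem, as an identity in the dilute Temperley-Lieb algebra, for the four boundary conditions and arbitrary inhomogeneities. The combination of fused transfer matrices in the closure relation is the trace of a product of $3\times3$ matrices. As a function of one inhomogeneity, this trace is fixed by its zeros and by its behaviour at infinity, where one column of the strip decouples. Induction on the width then leaves a scalar identity for the strip of width zero.

\bigskip
\noindent Keywords: dilute loop models, fusion hierarchy, closure relation, roots of unity.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
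\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Functional relations between commuting transfer matrices are one of the main routes to the spectrum of an integrable lattice model \cite{Baxter}. Fusion produces an infinite supply of them. When the crossing parameter $\lambda$ is a rational multiple of $\pi$, an additional linear relation, the \emph{closure relation}, reduces this hierarchy to a finite system. For $s\ell(2)$ models, the resulting equation is often written as a cyclic determinant \cite{BR89,Nep04}. For dense loop models, closure was established in \cite{MDPR14}.

The dilute $\Att$ loop model \cite{Nienhuis} is the loop counterpart of the Izergin-Korepin vertex model \cite{IK81}. Morin-Duchesne and Pearce \cite{MDP19} obtained its closure relation on the cylinder. On the strip, each side carries one of two integrable boundary conditions \cite{YB95,DJS10}, called S and C, and the closure relation is the main theorem of Boileau, Morin-Duchesne and Saint-Aubin \cite{BMS}. At $\lambda=\frac\pi3$, it enters the solution of critical site percolation on the triangular lattice \cite{MDKP22}.

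The proof in \cite{BMS}, the only one known to us, interpolates in the spectral parameter $u$. It first shows that the fused transfer matrices are Laurent polynomials in $\eE^{\iI u}$, which takes a delicate induction because of the poles that the boundary weights could create. The relation is then checked at finite values of $u$ through reduction relations, with separate arguments for roots of unity of small order. Finally it is checked at $u=\iI\infty$, using the minimal polynomial of a central element in a non-semisimple algebra.

Here we interpolate in the inhomogeneity $\xi$ of the first column instead. The boundary weights do not depend on $\xi$, so their poles play no role. Moreover, as $\xi\to\iI\infty$, the two faces of that column become mutually inverse crossings and the column decouples. The relation for width $N$ thus follows from the one for width $N-1$, and at width zero it is an identity between scalars. We need no projectors, no polynomiality of the hierarchy, no reduction relations and no representation theory, and small orders need no separate argument.

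We take from the literature the standard local relations of the face operator and the commutativity of the transfer matrices. No result of \cite{BMS} is assumed, but several ingredients are not new. The boundary relations of Lemma~\ref{lem:bdy} appear in \cite{BMS} and are instances of boundary fusion \cite{MN92}. Lemma~\ref{lem:products} is the loop version of identities found by Hao, Cao, Li, Yang, Shi and Wang \cite{Hao} for the vertex model. Our tiling sums are rescaled expansions of the determinants of \cite{MDP19,BMS}, and the use of periodicity to remove denominators is borrowed from \cite{BMS}. Factorisation over sites at a root of unity is familiar from Tarasov's averaging \cite{Tarasov}. What we add is the recursion \eqref{eq:recursion} on the width and its proof through the matrix \eqref{eq:M}.

Section~\ref{sec:local} sets up the diagrams and their local relations. Section~\ref{sec:transfer} defines the transfer matrices and derives three product identities. The theorem is stated and proved in Section~\ref{sec:closure}, and Section~\ref{sec:conclusion} comments on the scope of the method. Appendix~\ref{app:norm} matches our normalisation with that of \cite{BMS}.

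%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The diagram algebra and the local operators}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, we write
\begin{equation}
u_k=u+k\lambda,\qquad [k]=\sin 2u_k,\qquad X_k=X(u_k)
\end{equation}
for any function $X$ of $u$. The subscripts of $\rho_i$, $\xi_j$ and $R_j$ are exceptions: they are only labels.

\subsection{The dilute Temperley-Lieb algebra}

A diagram is a rectangle with nodes on its bottom and top edges. Some nodes are joined in pairs by non-crossing segments, and the others are vacant. A \emph{tangle} is a linear combination of diagrams. In a product $XX'$, the tangle $X'$ is stacked on top of $X$. A segment that meets a vacancy gives zero, and each closed loop gives a factor $\beta=-2\cos4\lambda$. We write $X\otimes X'$ for juxtaposition and $X^\dagger$ for the reflection of $X$ in a horizontal line.

The tangles with $N$ nodes on each edge form the algebra $\dtl_N(\beta)$. The algebra $\dtl_1(\beta)$ is spanned by the vertical segment $\mathsf s$ and the pair of vacancies $\mathsf v$. Its unit $1=\mathsf s+\mathsf v$ is called a \emph{strand}, and the unit of $\dtl_N(\beta)$ is $\Ib=1^{\otimes N}$. The map $\tr:\dtl_{N+1}(\beta)\to\dtl_N(\beta)$ joins the leftmost top and bottom nodes by a strand passing on the left.

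\subsection{The face operator}

Call the four nodes of $\dtl_2(\beta)$ sw, se, nw and ne. The face operator $R(u)$ is the sum of the nine diagrams, with the following weights:
\begin{equation}
\begin{array}{l|l}
\text{segments}&\text{weight}\\ \hline
\text{none}&\rho_1(u)=\sin2\lambda\sin3\lambda+\sin u\sin(3\lambda-u)\\
\text{sw--nw or se--ne}&\rho_2(u)=\sin2\lambda\sin(3\lambda-u)\\
\text{sw--se or nw--ne}&\rho_4(u)=\sin2\lambda\sin u\\
\text{sw--ne or se--nw}&\rho_6(u)=\sin u\sin(3\lambda-u)\\
\text{sw--nw and se--ne}&\rho_8(u)=\sin(2\lambda-u)\sin(3\lambda-u)\\
\text{sw--se and nw--ne}&\rho_9(u)=-\sin u\sin(\lambda-u).
\end{array}
\end{equation}
Note that diagonally opposite nodes differ in occupation exactly in the diagrams of weights $\rho_2$ and $\rho_4$.

Let $Y^{(2)}$ be the \emph{triangle}, with one bottom node and two top nodes: it is $2\cos\lambda$ times the empty diagram, plus the three diagrams with one segment. Let $Y^{(3)}$ be a strand joining two top nodes. The weights give
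\begin{equation}\label{eq:degenerate}
R(0)=\omega^{(3)}\,1\otimes1,\qquad R(k\lambda)=\omega^{(k)}\,Y^{(k)\dagger}Y^{(k)}\quad(k=2,3),
\end{equation}
with $\omega^{(2)}=\sin\lambda\sin2\lambda$ and $\omega^{(3)}=\sin2\lambda\sin3\lambda$. To handle both values of $k$ at once, a factor written $\langle X\rangle$ stands for $X$ if $k=2$ and is omitted if $k=3$. We also set
\begin{equation}
\mu^{(2)}(u)=\sin(2\lambda+u)\sin(3\lambda-u),\qquad \mu^{(3)}(u)=\mu^{(2)}(u)\,\mu^{(2)}(u_1).
\end{equation}

We use the following known relations; see \cite{Nienhuis} and \cite[Section 4]{MDP19}, where the weights are divided by $\omega^{(3)}$. \emph{Crossing symmetry} says that a quarter turn maps $R(u)$ to $R(3\lambda-u)$. With $R_1=R\otimes1$ and $R_2=1\otimes R$, the inversion, Yang-Baxter and push-through relations are
\begin{subequations}
\begin{align}
R(u)R(-u)&=\mu^{(3)}(u)\,1\otimes1,\label{eq:inv}\\
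R_1(u)R_2(u+v)R_1(v)&=R_2(v)R_1(u+v)R_2(u),\label{eq:YBE}\\
(Y^{(k)}\otimes1)\,R_2(u_k)R_1(u)&=\mu^{(k)}(u)\,\langle R(u_1)\rangle\,(1\otimes Y^{(k)}).\label{eq:push}
\end{align}
\end{subequations}
All our local operators are left-right symmetric, so every local relation also holds in mirror image.

\subsection{The boundary operators}

Let $(\delta,\bar\delta)=(\sin,\cos)$ for the boundary condition S and $(\delta,\bar\delta)=(\cos,\sin)$ for C. The boundary operator is
\begin{equation}
K(u)=p(u)\,\mathsf v+q(u)\,\mathsf s,\qquad p(u)=\delta(\tfrac{3\lambda}2+u),\qquad q(u)=p(-u).
\end{equation}
Thus $K(-u)K(u)=\chi(u)\,1$, where $\chi=pq$.

\begin{Lemma}\label{lem:bdy}
Let $\gamma^{(2)}(u)=2\,[2]\,\bar\delta(-u_{-1/2})$ and $\gamma^{(3)}(u)=2\,[3]\,\delta(u_{5/2})\,\bar\delta(-u_{1/2})$. For $k=2,3$,
\begin{equation}\label{eq:bdy}
Y^{(k)}\big(1\otimes K(u_k)\big)R(2u+k\lambda)=\gamma^{(k)}(u)\,\langle K(u_1)\rangle\,Y^{(k)}\big(1\otimes K(-u)\big).
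\end{equation}
\end{Lemma}

\begin{proof}
Put $\rho_0=\rho_8+\beta\rho_9$, which simplifies to $\rho_0(u)=\rho_1(-u)$. With each $\rho_i$ evaluated at $2u+k\lambda$, comparing the coefficients of the diagrams gives
\begin{align*}
k=3:\qquad&& p_3\rho_1+\beta q_3\rho_4&=\gamma^{(3)}q_0,& p_3\rho_4+q_3\rho_0&=\gamma^{(3)}p_0,\\
k=2:\qquad&& 2\cos\lambda\,p_2\rho_1+\beta q_2\rho_4&=2\cos\lambda\,\gamma^{(2)}p_1q_0,& 2\cos\lambda\,p_2\rho_4+q_2\rho_0&=\gamma^{(2)}p_1p_0,\\
&& p_2\rho_2+q_2\rho_6&=\gamma^{(2)}q_1q_0,& p_2\rho_6+q_2\rho_2&=\gamma^{(2)}q_1p_0.
\end{align*}
These six scalar identities follow from the product-to-sum formulas.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transfer matrices}\label{sec:transfer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The fundamental transfer tangle}

Number the strands $0,\dots,N$ and let $R_j$ act on the strands $j-1$ and $j$. The subscripts $\ell$ and $r$ refer to the left and right boundaries. Given inhomogeneities $\xi_1,\dots,\xi_N$, set
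\begin{subequations}
\begin{align}
T(u)&=R_1(u-\xi_1)\cdots R_N(u-\xi_N)\,K_r(u)\,R_N(u+\xi_N)\cdots R_1(u+\xi_1),\\
\Dt(u)&=\tr\big[K_\ell(3\lambda-u)\,T(u)\big]\in\dtl_N(\beta).
\end{align}
\end{subequations}
We allow $N=0$. For $N\ge1$ we write $\xi=\xi_1$, and a prime marks the objects of width $N-1$ built from $\xi_2,\dots,\xi_N$. Unless a tensor product says otherwise, $K_r$, $T$ and $T'$ act on the rightmost strands, while $K_\ell$ and $Y^{(k)}$ act on the leftmost ones. For example,
\begin{equation}\label{eq:Trec}
T(u)=R_1(u-\xi)\,T'(u)\,R_1(u+\xi).
\end{equation}

The boundary conditions SS and CC are called \emph{identical}, and SC and CS \emph{mixed}. The fundamental transfer tangle is $\Db(u)=\Dt(u)/\nu(u)$, with the following data:
\begin{equation}
\begin{array}{l|ccccc}
&\nu(u)&w(u)&\wb(u)&\varrho&\epsilon\\ \hline
\text{SS}&-1&\sin u&\cos u&1&-1\\
\text{CC}&-1&\cos u&\sin u&-1&-1\\
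\text{SC, CS}&\bar\delta_\ell(u_{-1/2})\,\delta_\ell(-u_{-5/2})&1&1&1&1
\end{array}
\end{equation}
We also use $w^{(m)}(u)=w(u+\frac{m\pi}2)$, $\wb^{(m)}(u)=\wb(u+\frac{m\pi}2)$ and
\begin{equation}
f(u)=\prod_{j=1}^N\sin(u-\xi_j)\sin(u+\xi_j).
\end{equation}

The boundary operators solve the reflection equation \cite{YB95,DJS10}, so Sklyanin's argument \cite{Sklyanin,BPO} gives $[\Dt(u),\Dt(v)]=0$ for all $u,v$. Moreover $\Db(u+\pi)=\Db(u)$. Indeed, this shift changes the signs of $K_\ell$, $K_r$, $\rho_2$ and $\rho_4$ only, and the occupation changes an even number of times along the closed line that runs diagonally through the $2N$ faces.

It is convenient to treat the parameters as indeterminates. Let $\cR$ be the ring of Laurent polynomials in $\eE^{\iI u}$, $\eE^{\iI\lambda/2}$ and the $\eE^{\iI\xi_j}$, with $\sin u_k$ and $\cos u_k$ inverted for all $k\in\frac12\mathbb Z$. It is a unique factorisation domain, and it remains one when $\lambda$ is given a numerical value. The coefficients of $\Db(u)$ lie in $\cR$. Divisibility of a tangle always means divisibility of its coefficients in $\cR$.

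\subsection{Fused transfer tangles and tilings}

The closure relation involves only the tangles $\Db^{m,0}$ and $\Db^{m,1}$. They are defined from $\Db^{0,0}=f_{-3}f_{-2}\Ib$, $\Db^{1,0}=\Db_0$ and $\Db^{0,1}=\Db_1$ by
\begin{subequations}\label{eq:FH}
\begin{align}
\alpha^{(1)}\Db^{m,0}&=\alpha^{(2)}\Db^{m-1,0}\Db_{2m-2}-\alpha^{(3)}\Dh^{m-2,1},&&m\ge2,\\
\beta^{(1)}\Db^{m,1}&=\beta^{(2)}\Db^{m,0}\Db_{2m+1}-\beta^{(3)}\Db^{m-1,0},&&m\ge1.
\end{align}
\end{subequations}
Here $\Dh^{0,1}=w_{-5/2}\wb_{-1/2}f_{-3}\Db^{0,1}$, $\Dh^{m,1}=\Db^{m,1}$ for $m\ge1$, and
\begin{align*}
\alpha^{(1)}&=\varrho\,[m-2][2m-5]\,w^{(m)}_{m-5/2}w_{2m-9/2}f_{2m-5}f_{2m-4},\\
\alpha^{(2)}&=[m-4][2m-3]\,w^{(m-1)}_{m-7/2}\wb_{2m-7/2},\\
\alpha^{(3)}&=[m-5][2m-2]\,\wb_{2m-9/2}w_{2m-5/2}f_{2m-2},\\
\beta^{(1)}&=[m-1][2m-2]\,f_{2m-2},\\
\beta^{(2)}&=[m-2][2m-1]\,w^{(m)}_{m-5/2}\wb_{2m-1/2},\\
\beta^{(3)}&=\varrho\,[m-4][2m+1]\,w^{(m-1)}_{m-7/2}w_{2m-7/2}w_{2m-1/2}w_{2m+1/2}\wb_{2m-5/2}\wb_{2m-3/2}f_{2m}f_{2m+1}.
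\end{align*}
This is the definition of \cite[Section 4.2]{BMS}.\footnote{We have written out the reflected arguments used there, absorbed the factor $\beta^0$ into $\beta^{(3)}$, and dropped a common sign from the $\beta^{(i)}$. The conversion uses $\wb^{(-1)}=\varrho w$, $\wb^{(m)}=\epsilon\varrho w^{(m-1)}$, $w^{(1)}(-u)=\wb(u)$, $\wb^{(1)}(-u)=w(u)$ and $w(-u)\wb(-v)=\epsilon w(u)\wb(v)$.} For every value of $\lambda$ and of the $\xi_j$, it determines the fused tangles as rational functions of $\eE^{\iI u}$, and identities between them are understood in this sense. That they have no poles is a separate result of \cite{BMS}, which we neither use nor reprove.

After rescaling, the recursion depends on the single $\pi$-periodic function
\begin{equation}\label{eq:H}
H(u)=\varrho\,\frac{[-3][2]}{[-2][1]}\,\frac{w_{-5/2}\,w_{3/2}\,\wb_{-1/2}^2}{\wb_{-3/2}\,\wb_{1/2}}\,f_{-3}f_2 .
\end{equation}
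Consider tilings of a row of cells by tiles of lengths $1$, $2$ and $3$. A tile that starts at cell $j$ has the respective weight
\begin{equation}\label{eq:tiles}
\Db_{2j},\qquad -H_{2j}\Db_{2j+1},\qquad H_{2j}H_{2j+1}H_{2j+2}\,\Ib .
\end{equation}
The weight of a tiling is the product of the weights of its tiles. Let $\Zb^{m,0}(u)$ be the total weight of the tilings of the cells $0,\dots,m-1$, with $\Zb^{0,0}=\Ib$ and $\Zb^{-1,0}=0$. Sorting the tilings by their last tile gives
\begin{equation}\label{eq:Zrec}
\begin{gathered}
\Zb^{m,0}=\Zb^{m-1,0}\Db_{2m-2}-H_{2m-4}\Zb^{m-2,1}\quad(m\ge2),\\
\text{where}\quad \Zb^{m,1}=\Zb^{m,0}\Db_{2m+1}-H_{2m-2}H_{2m-1}\Zb^{m-1,0}.
\end{gathered}
\end{equation}
These are the relations \eqref{eq:FH} in another normalisation:
\begin{equation}\label{eq:ZD}
\Zb^{m,0}=c^{m,0}\Db^{m,0},\qquad \Zb^{m,1}=c^{m,1}\Dh^{m,1},
\end{equation}
with scalars $c^{m,0}$ and $c^{m,1}$ given in Appendix~\ref{app:c}.

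\subsection{Product identities at an inhomogeneity}

We first extend Lemma~\ref{lem:bdy} from $K_r$ to $T$. Add a strand numbered $-1$ on the left.

\begin{Lemma}\label{lem:dressed}
For $k=2,3$,
\begin{equation}
Y^{(k)}\,T(u_k)R_0(2u+k\lambda)T(u)=\gamma^{(k)}_r(u)\chi_r(u)\prod_{j=1}^N\mu^{(k)}(u-\xi_j)\mu^{(k)}(u+\xi_j)\ \langle T(u_1)\rangle\,Y^{(k)}.
\end{equation}
\end{Lemma}

\begin{proof}
For $N=0$, multiply \eqref{eq:bdy} on the right by $1\otimes K_r(u)$. For $N\ge1$, \eqref{eq:Trec} and one use of \eqref{eq:YBE} turn the left side into
\[
Y^{(k)}\cdot R_1(u_k-\xi)R_0(u-\xi)\cdot T'(u_k)R_1(2u+k\lambda)T'(u)\cdot R_0(u_k+\xi)R_1(u+\xi).
\]
Move $Y^{(k)}$ through the three groups of factors, using in turn \eqref{eq:push}, the induction hypothesis and the mirror image of \eqref{eq:push}.
\end{proof}

For $N\ge1$, let $\phi(u)=\eE^{2\iI u}-\eE^{2\iI\xi}$, a unit multiple of $\sin(u-\xi)$. A $\pi$-periodic element of $\cR$ is divisible by $\phi_0$ if and only if it vanishes at $u=\xi$.

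\begin{Lemma}\label{lem:products}
Modulo $\phi_0$, we have
\begin{equation}\label{eq:products}
\Db_0\Db_2\equiv H_0\Db_1,\qquad \Db_0\Db_3\equiv H_0H_1\Ib,\qquad \Db_1\Db_3\equiv H_1\Db_2 .
\end{equation}
\end{Lemma}

\begin{proof}
Set $u=\xi$. Turned by a quarter, \eqref{eq:bdy} with $k=3$ and $u\mapsto-u$ reads $\tr[K_\ell(3\lambda-u)R(2u)]=\gamma^{(3)}_\ell(-u)K_\ell(u)$. Since $R(0)$ is a multiple of the unit, it follows that
\[
\Dt_0=\omega^{(3)}\gamma^{(3)}_\ell(-u)\,T'(u)K_\ell(u).
\]
Hence, for $k=2,3$,
\begin{align*}
\Dt_k\Dt_0&=\omega^{(3)}\gamma^{(3)}_\ell(-u)\,\tr\big[K_\ell(3\lambda-u_k)R_1(k\lambda)\,T'(u_k)R_1(2u+k\lambda)T'(u)\big]K_\ell(u)\\
&=\omega^{(3)}\gamma^{(3)}_\ell(-u)\gamma^{(k)}_r(u)\chi_r(u)\prod_{j=2}^N\mu^{(k)}(u-\xi_j)\mu^{(k)}(u+\xi_j)\ \Eb^{(k)},
\end{align*}
by \eqref{eq:degenerate} and Lemma~\ref{lem:dressed} for $T'$, where
\[
\Eb^{(k)}=\omega^{(k)}\tr\big[K_\ell(3\lambda-u_k)\,Y^{(k)\dagger}\langle T'(u_1)\rangle Y^{(k)}\big]K_\ell(u).
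\]
Straightening the strand gives $\Eb^{(3)}=\omega^{(3)}K_\ell(-u)K_\ell(u)=\omega^{(3)}\chi_\ell(u)\Ib$. To identify $\Eb^{(2)}$, consider
\[
\Dt_1=\tr\big[K_\ell(2\lambda-u)\,R_1(\lambda)\,T'(u_1)\,R_1(2u+\lambda)\big].
\]
By crossing symmetry, $R(\lambda)$ is $\omega^{(2)}$ times two triangles joined side by side. The left one is attached to the two left nodes of $R_1(2u+\lambda)$, once directly and once through $K_\ell(2\lambda-u)$. Up to a quarter turn and a reflection, this part of the picture is the left side of \eqref{eq:bdy} with $k=2$ and $u\mapsto-u$. Replacing it by the right side gives $\Dt_1=\gamma_\ell^{(2)}(-u)\Eb^{(2)}$.

We now collect the scalars. We have $\prod_{j=1}^N\mu^{(2)}(u-\xi_j)\mu^{(2)}(u+\xi_j)=f_{-3}f_2$, $\mu^{(2)}(0)=\omega^{(3)}$ and $\mu^{(3)}(0)=(\omega^{(3)})^2$. Therefore
\begin{align*}
\Dt_2\Dt_0&=\frac{\gamma^{(3)}_\ell(-u)\gamma_r^{(2)}(u)\chi_r(u)}{\gamma_\ell^{(2)}(-u)\,\mu^{(2)}(2u)}\,f_{-3}f_2\,\Dt_1=\tilde H_0\Dt_1,\\
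\Dt_3\Dt_0&=\frac{\gamma^{(3)}_\ell(-u)\gamma_r^{(3)}(u)\chi_\ell(u)\chi_r(u)}{\mu^{(3)}(2u)}\,f_{-3}f_{-2}f_2f_3\,\Ib=\tilde H_0\tilde H_1\Ib,
\end{align*}
where we used $\sin2v=2\delta(v)\bar\delta(v)$ and set
\[
\tilde H(u)=\frac{[-3][2]}{[-2][1]}\ \frac{\delta_\ell(-u_{-5/2})\bar\delta_\ell(u_{-1/2})}{\bar\delta_\ell(u_{1/2})}\ \frac{\delta_r(u_{3/2})\bar\delta_r(-u_{-1/2})}{\bar\delta_r(-u_{-3/2})}\ f_{-3}f_2 .
\]
For all four boundary conditions, $\tilde H=H\nu_0\nu_2/\nu_1$. This proves the first two congruences. They imply $H_0\Db_1\Db_3\equiv\Db_0\Db_2\Db_3\equiv H_0H_1\Db_2$, and the third one follows because $H_0$ is coprime to $\phi_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closure at roots of unity}\label{sec:closure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement and plan of the proof}

For coprime integers $a$ and $b\ge2$, let
\begin{equation}
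\lambda_{a,b}=\frac{\pi(b-a)}{2b},\qquad U=\prod_{j=0}^{b-1}\wb_{2j+1/2}\,w_{2j+3/2},\qquad V=\prod_{j=0}^{b-1}\wb_{2j+3/2}\,w_{2j+1/2}.
\end{equation}
Let $\kappa=(-1)^{a-1}(2+(-1)^b)$ for identical boundary conditions and $\kappa=-3$ for mixed ones.

\begin{Theorem}[Boileau, Morin-Duchesne and Saint-Aubin \cite{BMS}]\label{thm:main}
Let $\lambda=\lambda_{a,b}$. The following relations hold in $\dtl_N(\beta)$ for every $N$, all inhomogeneities and all four boundary conditions. If $b\ge3$, then
\begin{subequations}\label{eq:closure}
\begin{multline}\label{eq:closure3}
w^{(a)}_{-5/2}f_{-1}\Db^{b,0}_0-w^{(1)}_{-5/2}\Db_2^{b-2,1}
+w_{-7/2}w_{-5/2}\wb_{-5/2}\wb_{-3/2}\wb_{-1/2}\wb^{(a)}_{-3/2}\wb^{(-1)}_{1/2}f_{-3}\Db_4^{b-3,0}\\
=\kappa\,w_{-5/2}(U-2V)f_{-3}f_{-2}f_{-1}\Ib .
\end{multline}
If $b=2$, then
\begin{equation}\label{eq:closure2}
w^{(a)}_{-5/2}\Db^{2,0}_0-w^{(1)}_{-5/2}\,w^{(1)}(-u_{3/2})\,w_{-1/2}\Db_2^{0,1}=\kappa\,w_{-5/2}(U-2V)f_{-3}f_{-2}\Ib .
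\end{equation}
\end{subequations}
In particular, $\Db^{b,0}$ is a linear combination of tangles $\Db^{m,n}$ with $m+n<b$.
\end{Theorem}

At $\lambda=\lambda_{a,b}$, we have $X_{k+2b}=X_k$ for every $\pi$-periodic function $X$. The weights \eqref{eq:tiles} thus depend only on $j$ modulo $b$. Let $\Pb(u)$ be the total weight of the tilings of the \emph{cycle} $\mathbb Z/b\mathbb Z$, where a tile is specified by its first cell and its length. Rotating the cycle shows that $\Pb_2=\Pb_0$. Sorting the tilings by the tile, if any, that passes from cell $-1$ to cell $0$ gives
\begin{equation}\label{eq:PZ}
\Pb=\Zb_0^{b,0}-H_{-2}\Zb_2^{b-2,1}+H_{-2}H_{-1}H_0\,\Zb_4^{b-3,0}.
\end{equation}
This is a scalar multiple of the left side of \eqref{eq:closure}. Inserting \eqref{eq:ZD}, as we do in Appendix~\ref{app:closure}, shows that the theorem is equivalent to
\begin{equation}\label{eq:goal}
\Pb=\Theta\,(U+2\epsilon^bV)\,\Ib,\qquad\text{where}\quad \Theta=\prod_{j=0}^{b-1}\theta_{2j},\quad \theta(u)=\varrho\,\frac{w_{-5/2}}{\wb_{-3/2}}\,f_{-3}f_{-2}.
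\end{equation}
In Sections~\ref{sub:zeros} and~\ref{sub:infinity}, we prove for $N\ge1$ that
\begin{equation}\label{eq:recursion}
\Pb=\Phi\cdot(1\otimes\Pb'),\qquad\text{where}\quad \Phi=\prod_{j=0}^{2b-1}\sin(u_j-\xi)\sin(u_j+\xi).
\end{equation}
Since $\Theta=\Phi\,\Theta'$, this reduces \eqref{eq:goal} to the case $N=0$, which is settled in Section~\ref{sub:zero}. Both sides of \eqref{eq:goal} are Laurent polynomials in the $\eE^{\iI\xi_j}$, so the result holds for all values of the inhomogeneities.

\subsection{Zeros at finite inhomogeneity}\label{sub:zeros}

\begin{Lemma}\label{lem:divisible}
For $\lambda=\lambda_{a,b}$ and $N\ge1$, the tangle $\Pb$ is divisible by $\Phi$.
\end{Lemma}

\begin{proof}
We start with $\lambda$ an indeterminate, so that the $\phi_j$ are pairwise coprime. The tangle $\Dt(\xi)$ contains $R(0)$ and is therefore divisible by $\sin3\lambda$, a unit multiple of $\phi(\xi-3\lambda)$. Thus $\Ab(u)=\Dt(\xi)/\big(\nu(u)\phi(\xi-3\lambda)\big)$ has coefficients in $\cR$. As $\Db-\phi_{-3}\Ab$ vanishes at $u=\xi$ and $\phi$ divides $f$, we can define $\Bb$ and $g$ over $\cR$ by
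\begin{equation}
\Db=\phi_{-3}\Ab+\phi_0\Bb,\qquad H=g\,\phi_{-3}\phi_2 .
\end{equation}
All these objects are $\pi$-periodic, and all their shifts commute with each other. Set
\begin{equation}\label{eq:M}
M(u)=\begin{pmatrix}
\Db_0& g_0\phi_{-3}\phi_{-2}& -g_0\phi_{-3}\Bb_1\\
-\phi_0\Ab_{-1}&0& g_{-1}g_0\phi_{-3}\phi_0\\
\phi_{-1}\phi_0&0&0
\end{pmatrix}.
\end{equation}

We claim that $M_0M_2$ is divisible by $\phi_{-1}\phi_0$. Six of its entries visibly contain this factor. The other three are
\begin{align*}
(M_0M_2)_{11}&=\Db_0\Db_2-H_0\Db_1,\\
(M_0M_2)_{13}&=-g_2\phi_{-1}\,\big(\Db_0\Bb_3-H_0\,g_1\phi_{-2}\big),\\
(M_0M_2)_{21}&=-\phi_0\,\big(\Ab_{-1}\Db_2-g_{-1}\phi_1H_0\big).
\end{align*}
The entry $11$ is divisible by $\phi_0$ and by $\phi_{-1}$, by the first congruence in \eqref{eq:products} and a shift of the third. The bracket in the entry $13$, multiplied by $\phi_3$, is congruent to $\Db_0\Db_3-H_0H_1\equiv0$ modulo $\phi_0$. The bracket in the entry $21$, multiplied by $\phi_{-4}$, is congruent to $\Db_{-1}\Db_2-H_{-1}H_0\equiv0$ modulo $\phi_{-1}$. This proves the claim. Applying it to each pair of adjacent factors shows that
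\begin{equation}\label{eq:prodM}
M_0M_2\cdots M_{2b-2}\quad\text{is divisible by}\quad\phi_{-1}\phi_0\cdots\phi_{2b-4}.
\end{equation}

Now set $\lambda=\lambda_{a,b}$. This preserves \eqref{eq:prodM}, including multiplicities when some of the $\phi_j$ become equal. Expand the $3\times3$ matrix trace of the product as a sum over closed paths on $\{1,2,3\}$. Each path splits into excursions from the index $1$. An excursion that starts at the factor $M_0$ has the weight
\[
\begin{array}{ll}
1\to1:&\Db_0,\\
1\to2\to1\ \text{plus}\ 1\to3\to1:\quad&-H_0(\phi_{-2}\Ab_1+\phi_1\Bb_1)=-H_0\Db_1,\\
1\to2\to3\to1:&H_0H_1H_2 .
\end{array}
\]
These are the weights \eqref{eq:tiles}, so
\begin{equation}
\Pb=\Tr\,(M_0M_2\cdots M_{2b-2}).
\end{equation}

By \eqref{eq:prodM}, $\Psi=\prod_{j=0}^{2b-1}\phi_j$ divides $\phi_{-3}\phi_{-2}\Pb$. Both $\Psi$ and $\Pb$ have period $2\lambda$, so $\Psi$ also divides $\phi_{-1}\phi_0\Pb$ and $\phi_1\phi_2\Pb$. A prime common to the three prefactors would divide some $\phi_i$ and $\phi_j$ with $i-j\in\{1,2\}$. This would force $2\lambda\in\pi\mathbb Z$, which is false for $b\ge2$. Hence $\Psi$ divides $\Pb$, that is, $\prod_j\sin(u_j-\xi)$ does.

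Finally, $R$ and $K$ are invariant under $\dagger$, so $\Db^\dagger$ is $\Db$ with all inhomogeneities negated. The same then holds for $\Pb$, which is therefore also divisible by $\prod_j\sin(u_j+\xi)$. The two products are coprime.
\end{proof}

\subsection{The inhomogeneity at infinity}\label{sub:infinity}

The powers of $\eE^{\iI\xi}$ in $\Db$ and $H$ lie between $-4$ and $4$, so those in $\Pb$ lie between $-4b$ and $4b$. The function $\Phi$ contains both extreme powers. By Lemma~\ref{lem:divisible}, \emph{the quotient $\Pb/\Phi$ does not depend on $\xi$}. We compute it by letting $\xi\to\iI\infty$.

For fixed $v$, the tangle $R(v\pm\xi)/\rho_6(v\pm\xi)$ has a limit $R^\pm$ independent of $v$, and $\rho_6(v-\xi)\rho_6(v+\xi)\sim\sin^4\xi$. The diagrams of weights $\rho_2$ and $\rho_4$ disappear in this limit. Diagonally opposite nodes of $R^-$ thus have the same occupation, and
\begin{equation}\label{eq:Kslide}
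(K\otimes1)\,R^-=R^-\,(1\otimes K).
\end{equation}
Next, for any $X\in\dtl_N(\beta)$, the inversion relation \eqref{eq:inv} turned by a quarter gives
\[
\tr\big[R_1(3\lambda-\xi)(1\otimes X)R_1(3\lambda+\xi)\big]=\mu^{(3)}(\xi)\,(1\otimes\tr X).
\]
As $\mu^{(3)}(\xi)\sim\sin^4\xi$, its limit is $\tr[R_1^-(1\otimes X)R_1^+]=1\otimes\tr X$. Take $X=K_\ell(3\lambda-u)T'(u)$. Together with \eqref{eq:Trec} and \eqref{eq:Kslide}, this yields the first of the limits
\begin{equation}
\frac{\Db}{\sin^4\xi}\to1\otimes\Db',\qquad \frac{H}{\sin^4\xi}\to H',\qquad \frac{\Phi}{\sin^{4b}\xi}\to1 ,
\end{equation}
and the other two are immediate. Applying them to each tiling gives $\Pb/\Phi\to1\otimes\Pb'$, which proves \eqref{eq:recursion}.

\subsection{The strip of width zero}\label{sub:zero}

For $N=0$, we have $f=1$ and $\Dt(u)=p_\ell(3\lambda-u)p_r(u)+\beta\,q_\ell(3\lambda-u)q_r(u)$. This simplifies to
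\begin{equation}\label{eq:D0}
\Db=\varrho\big((1+\beta)w_{-3/2}^2-\sin^23\lambda\big)\quad\text{(identical)},\qquad \Db=1-\beta\quad\text{(mixed)}.
\end{equation}
We split $\Db$ into three terms, in the manner of a Bethe ansatz eigenvalue \cite{YB95}. Let
\begin{gather*}
x(u)=\epsilon\varrho\,\frac{[-3]}{[-1]}\,\frac{w_{-5/2}w_{-3/2}\wb_{-1/2}}{\wb_{-3/2}},\qquad
y(u)=\varrho\,\frac{[-3][0]}{[-2][-1]}\,w_{-5/2}w_{-1/2},\\
z(u)=\epsilon\varrho\,\frac{[0]}{[-2]}\,\frac{w_{-3/2}w_{-1/2}\wb_{-5/2}}{\wb_{-3/2}}.
\end{gather*}
Then
\begin{equation}\label{eq:xyz}
\begin{gathered}
x_0+y_0+z_0=\Db_0,\qquad x_0y_2z_4=H_0H_1H_2,\\
x_0y_2=H_0x_1,\qquad x_0z_2=H_0y_1,\qquad y_0z_2=H_0z_1 .
\end{gathered}
\end{equation}
The product formulas follow by cancelling factors. For the sum, we may take $\lambda$ generic, so that all poles are simple. Where $[-1]=0$, we have $[0]=-[-2]$ and $w_{-1/2}\wb_{-3/2}=\epsilon w_{-3/2}\wb_{-1/2}$, so the poles of $x$ and $y$ cancel. The sum is $\pi$-periodic and invariant under $u\mapsto3\lambda-u$, which exchanges $x$ and $z$. This removes the poles at $[-2]=0$. It also removes those at $\wb_{-3/2}=0$, since the sum is even about these points. As $u\to\pm\iI\infty$, the ratio $(x+y+z)/(\varrho w^2_{-3/2})$ tends to $1+2\epsilon\cos4\lambda=1-\epsilon\beta$. This settles the mixed case. In the identical case, the sum now differs from \eqref{eq:D0} by a constant, and both equal $-\varrho\sin^23\lambda$ where $w_{-3/2}=0$.

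We finish with a standard cancellation argument. Order the letters as $x<y<z$, and let a letter placed on cell $j$ be evaluated at $u_{2j}$. By \eqref{eq:xyz}, the weight of a tile of length $l$ is $(-1)^{l-1}$ times the sum of the strictly increasing words on its cells. Expand $\Pb$ accordingly and fix a word on the whole cycle. The tilings that produce it correspond to the subsets of its ascents, the chosen ascents being those interior to a tile, and each chosen ascent contributes a factor $-1$. These terms cancel unless the word has no ascent. A word on a cycle with no ascent is constant, so
\begin{equation}
\Pb=\prod_{j=0}^{b-1}x_{2j}+\prod_{j=0}^{b-1}y_{2j}+\prod_{j=0}^{b-1}z_{2j}.
\end{equation}
Factors of the form $X_2/X_0$, with $X$ $\pi$-periodic, drop out of these products. Up to such factors, $y/\theta$ equals $\wb_{1/2}w_{3/2}$, while $x/\theta$ and $z/\theta$ both equal $\epsilon\,\wb_{3/2}w_{1/2}$. Hence $\Pb=\Theta(U+2\epsilon^bV)$. This is \eqref{eq:goal} for $N=0$, and Theorem~\ref{thm:main} is proved. \qed

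%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The closure relation on the strip comes down to the recursion \eqref{eq:recursion}: each column contributes only a scalar factor to $\Pb$. This explains why the right side of \eqref{eq:closure} is a multiple of the unit even when $\dtl_N(\beta)$ is not semisimple. It also identifies $U$ and the two copies of $V$ with the three terms of the transfer matrix of width zero.

The decoupling of a column used \eqref{eq:Kslide}, which holds because the boundary operator only records whether a node is occupied. This step would have to be replaced for boundaries on which loop segments can end, such as those in the closure relation conjectured for the dense model in \cite{FMDP}. We have not addressed that case.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normalisation of the fused transfer matrices}\label{app:norm}
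%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of the relation between tilings and fused tangles}\label{app:c}

With $\theta$ as in \eqref{eq:goal}, define for $m\ge0$
\begin{equation}\label{eq:c}
c^{m,0}=\frac{[m-3][m-2]\,w^{(m)}_{m-5/2}}{[-2][2m-3]\,w_{-5/2}f_{-3}f_{-2}}\prod_{j=0}^{m-1}\theta_{2j},\qquad
c^{m,1}=\frac{[m-1][2m-2]\,f_{2m-2}}{[m-2][2m-1]\,w^{(m)}_{m-5/2}\wb_{2m-1/2}}\,c^{m,0}.
\end{equation}
Since $w^{(1)}=\varrho\wb$, we have $c^{1,0}=1$. Also $c^{0,0}=1/(f_{-3}f_{-2})$ and $c^{0,1}=1/(w_{-5/2}\wb_{-1/2}f_{-3})$. Thus \eqref{eq:ZD} holds for the three initial tangles. Cancelling factors gives
\[
\frac{c^{m,0}}{c^{m-1,0}}=\frac{\alpha^{(1)}}{\alpha^{(2)}},\qquad
H_{2m-4}\frac{c^{m-2,1}}{c^{m-1,0}}=\frac{\alpha^{(3)}}{\alpha^{(2)}},\qquad
\frac{c^{m,1}}{c^{m,0}}=\frac{\beta^{(1)}}{\beta^{(2)}},\qquad
H_{2m-2}H_{2m-1}\frac{c^{m-1,0}}{c^{m,0}}=\frac{\beta^{(3)}}{\beta^{(2)}}.
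\]
The substitution \eqref{eq:ZD} therefore turns \eqref{eq:Zrec} into \eqref{eq:FH}, and \eqref{eq:ZD} follows by induction.

\subsection{Equivalence of the two forms of the closure relation}\label{app:closure}

Let $\lambda=\lambda_{a,b}$ and $\sigma=\epsilon^{b-a}$. Then $[k+b]=(-1)^{b-a}[k]$, $\wb_{k+2b}=\sigma\wb_k$ and $w^{(b+n)}_{b+k}=\sigma w_k^{(a+n)}$. From \eqref{eq:c},
\begin{gather*}
c_0^{b,0}=\frac{\sigma\Theta\,w^{(a)}_{-5/2}}{w_{-5/2}f_{-3}f_{-2}},\qquad
c_2^{b-2,1}=\frac{[-4][-1]\,f_{-4}}{[-5][0]\,\wb_{-5/2}w_{-1/2}f_{-1}f_0}\,\frac{\sigma\Theta}{\theta_{-2}\theta_0},\\
c_4^{b-3,0}=\frac{[-2][-1]\,w^{(a+1)}_{-3/2}}{[-5][2]\,w_{3/2}f_1f_2}\,\frac{\sigma\Theta}{\theta_{-2}\theta_0\theta_2}\qquad(b\ge3).
\end{gather*}
Put $C=\sigma\Theta/(w_{-5/2}f_{-3}f_{-2}f_{-1})$. With \eqref{eq:H}, the three coefficients in \eqref{eq:PZ} become
\begin{gather*}
c_0^{b,0}=C\,w^{(a)}_{-5/2}f_{-1},\qquad H_{-2}\,c_2^{b-2,1}=C\,w^{(1)}_{-5/2},\\
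H_{-2}H_{-1}H_0\,c_4^{b-3,0}=C\,w_{-7/2}w_{-5/2}\wb_{-5/2}\wb_{-3/2}\wb_{-1/2}\,w^{(a+1)}_{-3/2}w_{1/2}\,f_{-3}.
\end{gather*}
Since $w^{(a+1)}_{-3/2}w_{1/2}=\wb^{(a)}_{-3/2}\wb^{(-1)}_{1/2}$, the tangle $\Pb/C$ is the left side of \eqref{eq:closure3}. For $b=2$, the last term of \eqref{eq:PZ} is absent and $\Dh_2^{0,1}=w_{-1/2}\,w^{(1)}(-u_{3/2})f_{-1}\Db_2^{0,1}$, so $\Pb/(Cf_{-1})$ is the left side of \eqref{eq:closure2}.

It remains to match the right sides, that is, to show that
\begin{equation}\label{eq:kappa}
\sigma\,(U+2\epsilon^bV)=\kappa\,(U-2V).
\end{equation}
For mixed boundary conditions, both sides equal $3$. For identical ones with $a$ even, $b$ is odd and $\sigma=\epsilon^b=\kappa=-1$. For identical ones with $a$ odd, \eqref{eq:kappa} follows from $U=V$, which we now check. We have $V/U=\tau_{3/2}/\tau_{1/2}$, where $\tau=\prod_{j=0}^{b-1}\wb_{2j}/w_{2j}$ has periods $\pi$ and $2\lambda$. If $b$ is odd, then $b\lambda\in\pi\mathbb Z$, so $\tau$ has period $\lambda$. If $b$ is even, then $b\lambda\in\frac\pi2+\pi\mathbb Z$, so the factors $j$ and $j+\frac b2$ multiply to $-1$ and $\tau$ is constant. In both cases $U=V$.

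\end{document}
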